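\documentclass{amsart}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\hb}{\widehat\beta}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Tree}{\mathrm{Tree}}
\newcommand{\Cand}{\mathrm{Cand}}
\newcommand{\Next}{\mathrm{Next}}
\newcommand{\Err}{\mathrm{Err}}

\title{Parabolic rectifiability and the mass-normalized Jones square function}
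\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We identify the parabolic rectifiable part of an arbitrary Radon measure on $\R^n\times\R$ by a Jones square function whose beta numbers are normalized by the mass of the ball. Finiteness of this square function forces positive lower density. Hence a measure that is absolutely continuous with respect to Hausdorff measure is rectifiable exactly when the square function is finite almost everywhere, with no density or doubling hypothesis. This holds in every dimension, for vertical and horizontal planes, and includes the Euclidean case. We also determine which density weights give a valid criterion. The mass normalization is the borderline both at density zero and at density infinity.
\end{abstract}

\maketitle

\section{Introduction}

One way to recognize a rectifiable measure is to add up, over all scales, its deviations from planes. The idea goes back to Jones \cite{J} and to David and Semmes \cite{DS}. For measures in $\R^n$ with positive and finite upper density, Tolsa \cite{T} and Azzam and Tolsa \cite{AT} proved that rectifiability is equivalent to the almost everywhere finiteness of Jones' square function. Edelen, Naber and Valtorta \cite{ENV} relaxed the hypothesis to positive upper density and finite lower density.

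In space-time, the graphs that matter for the heat equation are parabolic Lipschitz graphs with extra regularity in time; see \cite{BEFS} and its references. Bortz, Gurung, Hidalgo-Palencia and Hyde \cite{BGHH} obtained the parabolic form of the Azzam--Tolsa theorem in codimension one, again for positive and finite upper density. Koirala \cite{K} has announced, with a formal verification, the form with the hypothesis of \cite{ENV}, in every dimension and for both vertical and horizontal planes.

All these theorems assume positive upper density, so the measure is known in advance to live on a set of $\sigma$-finite Hausdorff measure. For the usual square function this cannot be avoided, as Lebesgue measure shows. We prove that the assumption disappears if the beta numbers are normalized by the mass of the ball, and that this normalization is optimal.

\subsection{Main result}

Fix an integer $1\le d\le n+1$. Let $\cP$ be the family of vertical $d$-planes, of horizontal $d$-planes, or of both; we assume it is nonempty. These planes, and the corresponding notion of rectifiability, are defined in Section~\ref{s:prelim}. The setting of \cite{BGHH} is $d=n+1$.

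For a Radon measure $\mu$ and $x\in\supp\mu$, put $\Theta(x,r)=\mu(B(x,r))/r^d$. Let $\Theta_*(x)$ and $\Theta^*(x)$ be its lower and upper limits as $r\to0$. Define
\[
\hb(x,r)^2=\inf_{V\in\cP}\frac1{\mu(B(x,r))}\int_{B(x,r)}\Big(\frac{\dist(y,V)}r\Big)^2d\mu(y).
\]
The usual beta number is given by $\beta(x,r)^2=\Theta(x,r)\hb(x,r)^2$. For $\tau\ge0$ set
\[
J_\tau(x,r_0)=\int_0^{r_0}\hb(x,r)^2\,\one_{\{\Theta(x,r)>\tau\}}\frac{dr}r,
\qquad
J(x)=J_0(x,1)=\int_0^1\hb(x,r)^2\frac{dr}r .
\]

\begin{thm}[Identification of the rectifiable part]\label{t:main}
There is $C_1=C_1(n)$ such that, for every Radon measure $\mu$ on $\R^n\times\R$, the following sets agree up to $\mu$-null sets:
\begin{enumerate}
\item[(i)] the rectifiable part $Z$ of $\mu$;
\item[(ii)] the set where $\Theta_*(x)<\infty$ and $J(x)<\infty$;
\item[(iii)] the set where $\Theta_*(x)<\infty$ and $J_\tau(x,1)<\infty$ for some $0<\tau<\Theta^*(x)/C_1$.
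\end{enumerate}
\end{thm}

\begin{cor}[No density hypothesis]\label{c:main}
Let $\mu$ be a Radon measure.
\begin{enumerate}
\item[(a)] If $\mu\ll\cH^d$, then $\mu$ is rectifiable if and only if $J<\infty$ $\mu$-a.e.
\item[(b)] If $J<\infty$ $\mu$-a.e., then $\Theta_*>0$ $\mu$-a.e., and $\mu$ is carried by countably many admissible graphs together with one $\cH^d$-null set.
\end{enumerate}
\end{cor}

Absolute continuity is part of the definition of rectifiability, so (a) has no extra hypothesis. Since $\tau J_\tau(x,1)\le\int_0^1\beta(x,r)^2\frac{dr}r$, description (iii) contains the sufficiency statements of \cite{BGHH} and \cite{K}. It uses only the scales of high density, and it weights them less.

To compare all normalizations at once, let $W:(0,\infty)\to(0,\infty)$ be continuous, with limits $W(0),W(\infty)\in[0,\infty]$, and put
\[
J^W(x)=\int_0^1\hb(x,r)^2\,W(\Theta(x,r))\frac{dr}r .
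\]

\begin{thm}[The admissible weights]\label{t:weights}
Let $2\le d\le n+1$, and let $\cP$ contain the vertical planes. Consider the assertion that a Radon measure satisfying \textup{(D)} a.e.\ is rectifiable if and only if $J^W<\infty$ a.e. It is true exactly in the following cases.
\[
\begin{array}{l|l}
\text{hypothesis \textup{(D)}}&\text{condition on }W\\ \hline
0<\Theta^*<\infty&\text{none}\\
\Theta^*>0\text{ and }\Theta_*<\infty&W(\infty)>0\\
\Theta^*<\infty&W(0)>0\\
\Theta_*<\infty&W(0)>0\text{ and }W(\infty)>0
\end{array}
\]
The positive statements hold for every $d$ and $\cP$.
\end{thm}

The theorems of \cite{BGHH} and \cite{K} are the case $W(\theta)=\theta$ of the first and second rows. Among the powers $W(\theta)=\theta^p$, only $p=0$ works in the last row.

One might hope to go further and remove the null set from Corollary~\ref{c:main}(b). This is impossible.

\begin{prop}[The null set is needed]\label{p:null}
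Let $2\le d\le n+1$ and let $\cP$ be the vertical family. There is a nonzero Radon measure with $J<\infty$ a.e.\ that vanishes on every Borel set whose time slices have $\sigma$-finite $\cH^{d-2}$ measure. In particular, it vanishes on every vertical Lipschitz graph.
\end{prop}

\begin{rem}[The Euclidean case]
For measures on $\R^n\times\{0\}$ and horizontal planes, Theorem~\ref{t:main} is a statement about ordinary $d$-rectifiability. To our knowledge it is new there too. The closest earlier results are as follows.

D\k{a}browski \cite{Da} characterized rectifiability by two mass-normalized square functions, one of beta numbers and one of alpha numbers. He normalizes by $\mu(B(x,3r))$. Our proof allows this as well (see Lemma~\ref{l:b}), so his alpha condition can be replaced by $\Theta_*<\infty$. For curves, Lerman \cite{Lr} and Badger and Schul \cite{BS} treated general measures using modified beta numbers; see the survey \cite{B}. Martikainen and Orponen \cite{MO} showed that for $d=1$ the weight $W(\theta)=1/\theta$ does not give rectifiability. Under $0<\Theta^*<\infty$, powers of the density already appear as weights in \cite{AT}.
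\end{rem}

\begin{rem}[What is left open]
We do not find the best constant $C_1$, and we do not characterize the singular measures carried by regular graphs.
\end{rem}

\subsection{Sketch of the proof and organization of the article}

Section~\ref{s:prelim} collects definitions and standard facts. Our proofs use no result from \cite{BGHH} or \cite{K}.

\medskip\noindent\textbf{Sufficiency.}
In Section~\ref{s:tree} we build one stopping-time region and its graph. The stopping conditions are of the kind used in \cite{DS,Le,AT}, and the planes are glued by partitions of unity, as in \cite{DT}. That measures close to a lower-dimensional plane produce a gain is an idea from \cite{AT,ENV}. The comparison of horizontal planes, and the treatment of a change of type, follow observations in \cite{K}.

The new ingredient is the quantity
\[
\Phi=\big(\text{mass}\times\text{size}^d\big)^{1/2}.
\]
Its sum over the cubes where we restart is at most half its value at the top. This holds both when the density rises and when it falls. Iterating in Section~\ref{s:suff}, we find that almost every surviving point either lies on a graph or has density tending to infinity.

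\medskip\noindent\textbf{Necessity and sharpness.}
Section~\ref{s:nec} proves the converse. It uses a Whitney smoothing as in \cite{T}, but works directly with beta numbers. Section~\ref{s:ex} contains the examples. Like \cite{MO}, they exploit the failure of doubling.

\section{Preliminaries}\label{s:prelim}

Constants $C,c$, and those implicit in $\lesssim$, depend only on $n$ unless we say otherwise. All the coefficients and sets below are Borel, as one sees by restricting to rational radii and to countable dense families of planes.

\subsection{Parabolic setting}

For $x=(X,t)$ let $\|x\|=\max\{|X|,|t|^{1/2}\}$. Closed balls $B(x,r)$, distances and Hausdorff measures refer to this metric. The balls are the cylinders of \cite{BGHH}, and $aB$ denotes the concentric dilate of $B$.

An \emph{$m$-plane} is either \emph{horizontal}, $L\times\{t\}$ with $\dim L=m$, or \emph{vertical}, $L\times\R$ with $\dim L=m-2$. Here $L\subset\R^n$ is an affine subspace, the \emph{spatial part} of the plane. Points are $0$-planes. For a plane $V$, we write $\Pi_V$ for the orthogonal projection of $\R^n$ onto the direction of $L$.

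\emph{Cubes} are the half-open dyadic cubes of spatial side $2^{-j}$ and time side $4^{-j}$. A cube $Q$ has center $c_Q$ and diameter $\ell(Q)=\sqrt n\,2^{-j}$. We put $B_Q=B(c_Q,100\ell(Q))$.

\subsection{Graphs and rectifiability}

Given a $d$-plane, choose isometric spatial coordinates $(u,w)\in\R^k\times\R^{n-k}$ in which $L=\{w=0\}$. The \emph{base} $\B$ and the projection $\pi$ onto it are
\[
\B=\R^k\times\R,\quad \pi(u,w,t)=(u,t)\quad(\text{vertical},\ k=d-2),
\]
\[
\B=\R^k,\quad \pi(u,w,t)=u\quad(\text{horizontal},\ k=d).
\]
A ball of radius $r$ in $\B$ has Lebesgue measure $cr^d$. On $\B$, \emph{affine} means affine in $u$ and independent of $t$. In the order $|\alpha|$ of a derivative $\partial^\alpha$, we count $\partial_t$ twice. For $A:\B\to\R^{n-k}$ let
\[
\gamma_A(z,r)^2=\inf_{a\text{ affine}}r^{-d-2}\int_{B(z,r)}|A-a|^2 .
\]
A Lipschitz map $A$ is \emph{regular} if, for some $C_A$ and all $z_0,r_0$,
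\begin{equation}\label{e:carleson}
\int_{B(z_0,r_0)}\int_0^{r_0}\gamma_A(z,r)^2\,\frac{dr}r\,dz\le C_Ar_0^d .
\end{equation}
On a horizontal base, every Lipschitz map is regular, by Dorronsoro's theorem \cite{Do}.

\begin{defn}[Rectifiability]
A \emph{vertical graph} is a set $\{(u,A(u,t),t)\}$ with $A$ regular. A \emph{horizontal graph} is the image of a Lipschitz map $u\mapsto(u,A(u),T(u))$ from a closed set $D\subset\R^d$ into space-time. A graph is \emph{admissible} if its type occurs in $\cP$. A measure is \emph{rectifiable} if it is absolutely continuous with respect to $\cH^d$ and is carried by countably many admissible graphs.

The \emph{rectifiable part} $Z$ of $\mu$ is a Borel set, maximal up to $\mu$-null sets, such that $\mu|_Z$ is rectifiable.
\end{defn}

For vertical graphs this is the definition of \cite{BGHH}. Horizontal graphs are as in \cite{K}.

\subsection{Auxiliary results}

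\begin{lem}[Covering facts]\label{l:cover}
Let $\mu$ be a Radon measure.
\begin{enumerate}
\item[(a)] $\mu|_{\{\Theta^*<\infty\}}\ll\cH^d$, and $\cH^d(\{\Theta^*=\infty\})=0$.
\item[(b)] For a Borel set $S$ and $\eta,s_0>0$, the points $x$ with $\mu(B(x,s)\cap S)>\eta\mu(B(x,5s))$ for some $s<s_0$ form a set of measure at most $\mu(S)/\eta$. Hence, for compact $H$, we have $\mu(B(x,s)\setminus H)=o(\mu(B(x,5s)))$ as $s\to0$, for $\mu$-a.e.\ $x\in H$.
\item[(c)] For $\mu$-a.e.\ $x$ and all $\delta>0$, every sufficiently small $r$ admits $r'\in[r,\delta)$ with $\Theta(x,r')\ge\Theta(x,r)$ and $\mu(B(x,10r'))\le10^{n+3}\mu(B(x,r'))$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is standard. The first claim of (b) is the $5r$-covering lemma. The second follows by taking $S=U\setminus H$ with $U\supset H$ open and $\mu(S)$ small.

For (c), let $f(r)=\mu(B(x,r))r^{-n-3}$. A bounded set on which $\liminf_{r\to0}f<N$ can be covered by balls of radii $r_i<\delta$ and mass at most $Nr_i^{n+3}$ whose fifths are disjoint. Since $\sum r_i^{n+2}$ is bounded, the set is null. So $f(r)\to\infty$ for a.e.\ $x$.

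Take $r<\delta$ with $f(r)>\sup_{[\delta,10\delta]}f$, and replace $r$ by $10r$ as long as the doubling inequality fails. Each step increases $f$ and $\Theta$, so the process stops before it reaches $\delta$.
\end{proof}

\begin{lem}[Sums of smooth perturbations]\label{l:sum}
Let $\ell_j=2^{-j}\ell_0$. Let $D_j:\B\to\R^{n-k}$ be smooth and compactly supported, and let $h_j\ge0$ satisfy
\[
\sup_{B(z,\ell_j)}|\partial^\alpha D_j|\le\ell_j^{1-|\alpha|}h_j(z)\qquad(z\in\B,\ |\alpha|\le2).
\]
Then $\|\nabla_u\sum_{j<N}D_j\|_2^2\lesssim\sum_j\|h_j\|_2^2$ for all $N$. If $\sum_jh_j^2\le1$ everywhere, then $A=\sum_jD_j$ satisfies \eqref{e:carleson}, and in the vertical case $|A(u,t)-A(u,s)|\lesssim|t-s|^{1/2}$.
\end{lem}

\begin{proof}
For $i\le j$, integration by parts gives
\[
|\langle\nabla_uD_i,\nabla_uD_j\rangle|=|\langle\Delta_uD_i,D_j\rangle|\lesssim2^{i-j}\|h_i\|_2\|h_j\|_2 .
\]
Summing proves the first claim. The estimate in time follows from $\sum_j\min\{\ell_j,|t-s|/\ell_j\}\lesssim|t-s|^{1/2}$.

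Put $\omega_j=\min\{r/\ell_j,\ell_j/r\}$. Let $H_j(z,r)$ be $h_j(z)^2$ if $r\le\ell_j$, and the mean of $h_j^2$ on $B(z,r)$ otherwise. Taylor's formula in the first case, and the choice $a=0$ in the second, give $\gamma_{D_j}(z,r)^2\lesssim\omega_j^2H_j(z,r)$. Since $\gamma$ is a seminorm and $\sum_j\omega_j\lesssim1$, we get $\gamma_A^2\lesssim\sum_j\omega_jH_j$. As $\int_0^\infty\omega_j\frac{dr}r=2$, the left side of \eqref{e:carleson} is at most $C\int_{B(z_0,2r_0)}\sum_jh_j^2\lesssim r_0^d$.
\end{proof}

\section{Regular graphs for stopping-time regions}\label{s:tree}

Sufficiency will follow from the next estimate, which assumes nothing about $\mu$.

\begin{thm}[Main Lemma]\label{t:ML}
There is $C_0=C_0(n)$ with the following property. Let $\mu$ be a Radon measure, $B$ a ball of radius $r_0$, and $\tau>0$. Then there is a Borel set $G=G_1\cup G_2\subset B$ such that $\mu|_{G_1}$ is rectifiable, $\Theta_*=\infty$ on $G_2$, $\Theta(x,s)>\tau$ for all $x\in G$ and $0<s\le r_0$, and
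\begin{equation}\label{e:ML}
\mu(B\setminus G)\le C_0\big(\tau r_0^d\mu(2B)\big)^{1/2}+C_0\int_{2B}\min\{1,J_\tau(x,r_0)\}\,d\mu(x).
\end{equation}
\end{thm}

This section carries out one step of the construction. We choose constants $M\gg1$ and $\rho,\kappa,\ve\ll1$ in this order, depending only on $n$, with $\rho\le1/2000$ a power of $1/2$. The letter $K$ denotes constants that may depend on $M,\rho,\kappa$ but not on $\ve$. Constants written $C$ depend on none of the four. Put
\[
\kappa_0=10^{-4}\kappa,\qquad\eta=\frac{\kappa_0}{2M},\qquad\tau_1=\frac{4002^d\,\tau}{\min\{\kappa_0,\rho^d\}}.
\]
Define
\begin{align*}
E&=\{x\in2B\cap\supp\mu:J_\tau(x,r_0)\le\ve^2\},\\
F&=\{x\in B\cap E:\mu(B(x,s)\setminus E)\le\eta\,\mu(B(x,5s))\text{ for all }s<r_0/5\},\\
e(x,\ell)&=\int_{300\ell}^{600\ell}\hb(x,r)^2\one_{\{\Theta(x,r)>\tau\}}\frac{dr}r .
\end{align*}
Let $\cR_0$ consist of the cubes that meet $B$ and have the diameter $\ell_*$ for which $2001\ell_*\le r_0<4002\ell_*$. There are at most $C$ of them, and $20B_R\subset2B$ for each $R\in\cR_0$. For $x\in E$,
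\begin{equation}\label{e:esum}
\sum_{i\ge0}e(x,2^{-i}\ell_*)\le J_\tau(x,r_0)\le\ve^2 .
\end{equation}
For any cube $Q$ set
\[
\lambda(Q)=\frac{\mu(20B_Q)}{\ell(Q)^d},\qquad
\Phi(Q)=\big(\mu(20B_Q)\,\ell(Q)^d\big)^{1/2}=\lambda(Q)^{1/2}\ell(Q)^d .
\]
Note that $S\subset Q$ implies $20B_S\subset20B_Q$. A subcube $R$ of a cube of $\cR_0$ is \emph{live} if it meets $F$ and $\lambda(R)>\tau_1$.

\begin{prop}[One stopping-time region]\label{p:one}
For each live cube $R$ there are a family $\Tree(R)$ of subcubes, a family $\Next(R)$ of disjoint proper subcubes, and Borel sets $G(R)\subset F\cap R$ and $\Err(R)$ with these properties.
\begin{enumerate}
\item $F\cap R\subset G(R)\cup\Err(R)\cup\bigcup_{S\in\Next(R)}S$. No cube of $\Tree(R)$ lies in a cube of $\Next(R)$.
\item Let $Q\subset R$ be a cube. If $Q$ meets $G(R)$, then $\kappa_0\lambda(R)\le\lambda(Q)\le M\lambda(R)$. If $Q\supset S\in\Next(R)$, then $\lambda(Q)\ge\min\{\kappa_0\lambda(R),\rho^d\lambda(S)\}$.
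\item $G(R)$ lies on an admissible graph.
\item $\sum_{S\in\Next(R)}\Phi(S)\le\frac12\Phi(R)$.
\item $\mu(\Err(R))\le K\sum_{P\in\Tree(R)}\int_{B_P\cap E}e(x,\ell(P))\,d\mu(x)$.
\end{enumerate}
\end{prop}

\subsection{The stopping conditions}

Fix a live cube $R$, and write $\lambda=\lambda(R)$ and $\ell_j=2^{-j}\ell(R)$. For $Q\subset R$, let $V_Q\in\cP$ minimize $\int_{B_Q}\dist(y,V)^2d\mu$, write $\Pi_Q=\Pi_{V_Q}$, and put
\[
b(Q)^2=\frac1{\lambda\,\ell(Q)^{d+2}}\min_{V\in\cP}\int_{2B_Q}\dist(y,V)^2\,d\mu(y).
\]
We use the coordinates and the base associated with $V_R$, and set $p_Q=\pi(c_Q)$. We call $Q$
\begin{itemize}
\item \emph{heavy} if $\lambda(Q)>M\lambda$;
\item \emph{thin} if $\int_{B_Q}\dist(y,V')^2d\mu<\kappa\lambda\ell(Q)^{d+2}$ for some plane $V'$, of either type, of dimension less than $d$;
\item \emph{tilted} if it is not thin and $\|\Pi_Q-\Pi_R\|>1/10$.
\end{itemize}

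We define families of \emph{candidates} inductively, starting with $\Cand_0=\{R\}$. A cube $Q\in\Cand_j$ is \emph{stopped} if one of the following holds:
\begin{itemize}
\item[(H)] $\|c_Q-c_{Q'}\|\le5000\ell_j$ for some heavy $Q'\in\Cand_j$;
\item[(L)] $\|p_Q-p_{Q'}\|\le5\ell_j$ for some thin $Q'\in\Cand_j$;
\item[(A)] $\|p_Q-p_{Q'}\|\le5\ell_j$ for some tilted $Q'\in\Cand_j$.
\end{itemize}
The other cubes of $\Cand_j$ form $\Tree_j$. A child $Q$ of $P\in\Tree_j$ is \emph{far} if $\dist(Q,V_P)>\ell_{j+1}$. The children of cubes in $\Tree_j$ that meet $F$ and are not far form $\Cand_{j+1}$.

Let $\Tree(R)=\bigcup_j\Tree_j$. Let $G(R)$ be the set of points of $F$ that lie in a cube of $\Tree_j$ for every $j$. Let $\Err(R)$ be the union of the far cubes and of the cubes stopped by (A). Finally, $\Next(R)$ consists of the cubes stopped by (H), together with the descendants of diameter $\rho\ell(Q)$ of each cube $Q$ stopped by (L) but not by (H).

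Cubes of $\Tree(R)$ are not heavy, thin or tilted. Comparing a candidate with its parent, and testing thinness with $V'=\{c_Q\}$, we get
\begin{equation}\label{e:dens}
\lambda(Q)\le2^dM\lambda\quad(Q\text{ a candidate}),\qquad
\mu(B_Q)\ge\kappa_0\lambda\ell(Q)^d\quad(Q\text{ not thin}).
\end{equation}
Properties (1) and (2) follow from the construction and \eqref{e:dens}. For the second part of (2), note that either $Q\in\Tree(R)$ or $\ell(S)\ge\rho\ell(Q)$.

For $P\in\Tree(R)$, the plane $V_P$ has the same type as $V_R$, since projections of different ranks are at distance $1$. Its spatial part is the graph of an affine map $a_P$ with $|\nabla a_P|\le1/9$, and
\begin{equation}\label{e:proj}
\|y-y'\|\le1.01\,\|\pi y-\pi y'\|\qquad(y,y'\in V_P).
\end{equation}

\subsection{Control of the approximating planes}

\begin{lem}[Flatness in the tree]\label{l:b}
Let $P\in\Tree(R)$ and $\ell=\ell(P)$. Then $b(P)^2\le Ke(x,\ell)$ for all $x\in B_P\cap E$, and $\mu(B_P\cap E)\ge\frac12\kappa_0\lambda\ell^d$. In particular,
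\begin{equation}\label{e:b}
b(P)\le K\ve,\qquad\lambda\,b(P)^2\ell^d\le K\int_{B_P\cap E}e(x,\ell)\,d\mu(x).
\end{equation}
\end{lem}

\begin{proof}
For $x\in B_P\cap E$ and $300\ell\le r\le600\ell$, we have $2B_P\subset B(x,r)\subset B(x,3r)\subset20B_P$. Hence $\Theta(x,r)\ge600^{-d}\kappa_0\lambda>\tau$, and
\[
b(P)^2\lambda\ell^{d+2}\le r^2\mu(B(x,r))\,\hb(x,r)^2\le600^2M\lambda\ell^{d+2}\,\hb(x,r)^2 .
\]
Integrating in $r$ gives the first claim. This is the only lower bound for $\hb$ that we use, and it also holds with the normalization $\mu(B(x,3r))$.

Next take $x_0\in P\cap F$. Then
\[
\mu(B_P\setminus E)\le\mu(B(x_0,101\ell)\setminus E)\le\eta\,\mu(20B_P)\le\tfrac12\kappa_0\lambda\ell^d .
\]
Now use \eqref{e:dens} and \eqref{e:esum}.
\end{proof}

\begin{lem}[Nearby planes are close]\label{l:planes}
Let $P\in\Tree(R)$ and $\ell=\ell(P)$. Let $Q,Q'$ be cubes that are not thin, have diameter $\ell$ or $\ell/2$, and have centers in $B_P$. Then $V_Q$ and $V_{Q'}$ have the same type, they meet $3B_P$, and
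\[
\|\Pi_Q-\Pi_{Q'}\|\le Kb(P),\qquad
\dist(y,V_{Q'})\le Kb(P)\big(\ell+\|y-c_P\|\big)\quad(y\in V_Q).
\]
\end{lem}

\begin{proof}
Let $V$ attain the minimum in $b=b(P)$. It suffices to compare $V_Q$ with $V$, in both directions. Since $B_Q\subset2B_P$,
\begin{equation}\label{e:two}
\int_{B_Q}\big(\dist(y,V)^2+\dist(y,V_Q)^2\big)\,d\mu\le2b^2\lambda\ell^{d+2}.
\end{equation}
As $b\le K\ve$, \eqref{e:dens} shows that both planes pass within $\ell$ of $B_Q$.

Suppose that one of them is $L\times\R$ and the other is $L'\times\{t'\}$. The distance to the $(d-2)$-plane $L\times\{t'\}$ is at most the larger of the distances to these two planes. So \eqref{e:two} makes $Q$ thin, a contradiction. Thus the types agree.

Write $y=(Y,s)$. Let $m$ be the mean of $Y$ with respect to $\mu|_{B_Q}$. Let $\Sigma=\int_{B_Q}(Y-m)\otimes(Y-m)\,d\mu$, with eigenvalues $\sigma_1\ge\dots\ge\sigma_n$. Let $k$ be the dimension of the spatial part of $V$, and let $\Pi_*$ be the projection onto the span of the first $k$ eigenvectors.

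If $k\ge1$, consider the $(d-1)$-plane whose spatial part passes through $m$ along the first $k-1$ eigenvectors, and whose time factor is that of $V$. Since $Q$ is not thin,
\[
\kappa\lambda\ell(Q)^{d+2}\le n\sigma_k+2b^2\lambda\ell^{d+2},
\]
so $\sigma_k\ge K^{-1}\lambda\ell^{d+2}$. For an affine $k$-plane $L$ with projection $\Pi$, the inequality $\Sigma\ge\sigma_k\Pi_*$ gives
\begin{align*}
\int_{B_Q}\dist(Y,L)^2d\mu&=\mu(B_Q)\dist(m,L)^2+\operatorname{tr}\big((I-\Pi)\Sigma\big)\\
&\ge\mu(B_Q)\dist(m,L)^2+\sigma_k\|\Pi-\Pi_*\|^2 .
\end{align*}
The last term is absent if $k=0$. By \eqref{e:two}, both spatial parts pass within $Kb\ell$ of $m$, and both projections are within $Kb$ of $\Pi_*$.

If the planes are horizontal, at times $t$ and $t'$, then \eqref{e:two} also gives $|t-t'|\,\mu(B_Q)\le2b^2\lambda\ell^{d+2}$. So $|t-t'|^{1/2}\le Kb\ell$. The lemma follows.
\end{proof}

\begin{lem}[The candidates form one sheet]\label{l:sheet}
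If $Q,Q'\in\Cand_j$ and $\|p_Q-p_{Q'}\|\le40\ell_j$, then
\[
\|c_Q-c_{Q'}\|\le\|p_Q-p_{Q'}\|+11\ell_j .
\]
In particular, the balls $B(p_Q,5\ell_j)$, $Q\in\Cand_j$, have overlap at most $C$.
\end{lem}

\begin{proof}
We use induction on $j$, the case $j=0$ being trivial. The parents $P,P'$ satisfy $\|p_P-p_{P'}\|\le22\ell_{j-1}$, and hence $\|c_P-c_{P'}\|\le33\ell_{j-1}$.

Neither $Q$ nor $Q'$ is far. By Lemma~\ref{l:planes} and the smallness of $\ve$, there are $y,y'\in V_P$ with $\|y-c_Q\|\le2\ell_j$ and $\|y'-c_{Q'}\|\le3\ell_j$. By \eqref{e:proj},
\[
\|c_Q-c_{Q'}\|\le5\ell_j+1.01\big(\|p_Q-p_{Q'}\|+5\ell_j\big)\le\|p_Q-p_{Q'}\|+11\ell_j.\qedhere
\]
\end{proof}

Define $h_j\ge0$ on $\B$ by $h_j^2=\sum_{P\in\Tree_j}b(P)^2\one_{B(p_P,4\ell_j)}$. We claim that
\begin{equation}\label{e:h}
\sum_jh_j(z)^2\le K\ve^2\qquad(z\in\B).
\end{equation}
Suppose that $z\in B(p_{P_N},4\ell_N)$ with $P_N\in\Tree_N$, and take $x\in P_N\cap F$. Let $j\le N$, and let $P\in\Tree_j$ contribute to $h_j(z)$. The ancestor $P'\in\Tree_j$ of $P_N$ satisfies $\|p_{P'}-p_P\|\le9\ell_j$, so $x\in B_P$ by Lemma~\ref{l:sheet}. Lemma~\ref{l:b} and bounded overlap give $h_j(z)^2\le Ke(x,\ell_j)$. Summing over $j\le N$ and using \eqref{e:esum} proves \eqref{e:h}.

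\subsection{Construction and regularity of the graph}

Assume that $R\in\Tree(R)$. Otherwise $G(R)$ and $\Err(R)$ are empty, and (3) and (5) are trivial.

Let $U_j=\bigcup_{P\in\Tree_j}B(p_P,3\ell_j)$. By Lemma~\ref{l:sheet} there are smooth functions $\varphi_P\ge0$, $P\in\Tree_j$, supported in $B(p_P,4\ell_j)$, with $\sum_P\varphi_P=1$ on $U_j$ and $|\partial^\alpha\varphi_P|\lesssim\ell_j^{-|\alpha|}$ for $|\alpha|\le2$. Set $A_0=0=a_R$ and
\[
D_j=\sum_{Q\in\Tree_{j+1}}\varphi_Q\,(a_Q-A_j),\qquad A_{j+1}=A_j+D_j .
\]
Then $A_j=\sum_{P\in\Tree_j}\varphi_Pa_P$ on $U_j$. If $Q\in\Tree_{j+1}$ is a child of $P$, then $B(p_Q,4\ell_{j+1})\subset B(p_P,3\ell_j)$. So $\supp D_j\subset U_j$ and $U_{j+1}\subset U_j$.

Fix $P\in\Tree_j$. Let $Q$ be a child of $P$ in $\Tree_{j+1}$, or a cube of $\Tree_j$ with $\|p_Q-p_P\|\le7\ell_j$. Lemmas~\ref{l:sheet} and~\ref{l:planes} give $|a_Q-a_P|\le Kb(P)\ell_j$ on $B(p_P,3\ell_j)$, and $|\nabla a_Q-\nabla a_P|\le Kb(P)$. Therefore
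\begin{equation}\label{e:Aj}
|\partial^\alpha(A_j-a_P)|\le Kb(P)\,\ell_j^{1-|\alpha|}\quad\text{on }B(p_P,3\ell_j),\qquad|\alpha|\le2 .
\end{equation}
The same bound holds for $\varphi_Q(a_Q-A_j)$ when $Q$ is a child of $P$. It follows that
\begin{equation}\label{e:Dj}
\sup_{B(z,\ell_j)}|\partial^\alpha D_j|\le K\ell_j^{1-|\alpha|}h_j(z),\qquad|\alpha|\le2 .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{p:one}\textup{(3)}]
Suppose first that $V_R$ is vertical. On $U_j$ we have $|\nabla_uA_{j+1}|\le1/9+K\ve\le1$, by \eqref{e:Aj} and \eqref{e:Dj}. Off $U_j$ we have $\nabla_uA_{j+1}=\nabla_uA_j$. So $|\nabla_uA_j|\le1$ for all $j$. By \eqref{e:h}, \eqref{e:Dj} and Lemma~\ref{l:sum}, the uniform limit $A=\lim A_j$ is Lipschitz and regular.

Let $x=(u,w,t)\in G(R)$, and let $P\in\Tree_j$ contain $x$. The child of $P$ containing $x$ is not far, so $|w-a_P(u)|\le2\ell_j$. By \eqref{e:Aj}, $|w-A_j(u,t)|\le3\ell_j$. Letting $j\to\infty$ gives $w=A(u,t)$.

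Now suppose that $V_R$ is horizontal. If $x,x'\in G(R)$ and $\|\pi x-\pi x'\|\le\ell_j$, then Lemma~\ref{l:sheet} gives $\|x-x'\|\le16\ell_j$. Hence $\|x-x'\|\le32\|\pi x-\pi x'\|$, and $G(R)$ lies on a horizontal graph.
\end{proof}

\subsection{Estimates for the stopped cubes}

Let $Q\in\Cand_j$ be thin or tilted. By (L) and (A), every $P\in\Tree_j$ has $\|p_P-p_Q\|>5\ell_j$. So every candidate $Q'$ of a later generation has $\|p_{Q'}-p_Q\|>4\ell_j$. Together with Lemma~\ref{l:sheet}, this shows that
\begin{equation}\label{e:overlap}
\text{the balls }B(p_Q,\ell(Q)),\ Q\text{ a thin or tilted candidate, have overlap at most }C.
\end{equation}
These balls lie in $B(p_R,2\ell(R))$.

\begin{proof}[Proof of Proposition~\ref{p:one}\textup{(4)}]
\emph{Cubes stopped by \textup{(H)}.} By (H), the balls $20B_Q$ of heavy candidates of different generations are disjoint. Within one generation they have overlap at most $C$. Hence
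\[
\sum_{Q\text{ heavy candidate}}\ell(Q)^d\le\frac{C\mu(20B_R)}{M\lambda}=\frac CM\,\ell(R)^d .
\]
Each heavy candidate $Q$ stops at most $C$ cubes. By \eqref{e:dens}, each of those has $\Phi\le C(M\lambda)^{1/2}\ell(Q)^d$. Their total contribution is at most $CM^{-1/2}\Phi(R)$.

\emph{Cubes stopped by \textup{(L)}.} Let $Q$ be a thin candidate, let $\ell=\ell(Q)$, and let $V'$ be a plane witnessing thinness. The cubes $S\in\Next(R)$ that arise from $Q$ have diameter $\rho\ell$, and $20B_S\subset B_Q$ by Lemma~\ref{l:sheet}. The balls $20B_S$ have overlap at most $C$.

At most $C\rho^{1-d}$ of these balls come within $\rho\ell$ of $V'$, and the sum of their masses is at most $CM\lambda\ell^d$. There are at most $C\rho^{-n-2}$ others. By Chebyshev's inequality, the sum of their masses is at most $C\kappa\rho^{-2}\lambda\ell^d$. Applying Cauchy--Schwarz to each group,
\[
\sum_S\Phi(S)=(\rho\ell)^{d/2}\sum_S\mu(20B_S)^{1/2}
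\le C\Big[(M\rho)^{1/2}+\kappa^{1/2}\rho^{-(n+4)/2}\Big]\lambda^{1/2}\ell^d .
\]
By \eqref{e:overlap}, the sum of $\ell(Q)^d$ over the thin candidates is at most $C\ell(R)^d$. Altogether,
\[
\sum_{S\in\Next(R)}\Phi(S)\le C\Big[M^{-1/2}+(M\rho)^{1/2}+\kappa^{1/2}\rho^{-(n+4)/2}\Big]\Phi(R).
\]
Choose $M$, then $\rho$, then $\kappa$, so that the factor is at most $1/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:one}\textup{(5)}]
By Chebyshev's inequality, the far children of $P\in\Tree(R)$ have total mass at most $4\lambda b(P)^2\ell(P)^d$.

Let $Q\in\Cand_{j+1}$ be tilted, with parent $P$. By Lemma~\ref{l:planes}, $|\nabla a_P|\ge\|\Pi_P-\Pi_R\|\ge1/20$. By \eqref{e:Aj}, $|\nabla_uA_j|\ge1/40$ on $B(p_Q,\ell_{j+1})$.

For $i\ge j$, the support of $D_i$ lies in $\bigcup_{Q'\in\Tree_{j+1}}B(p_{Q'},4\ell_{j+1})$. By (A), this set misses $B(p_Q,\ell_{j+1})$. So $A_N=A_j$ on that ball for all $N\ge j$. Now \eqref{e:overlap}, \eqref{e:Dj} and Lemma~\ref{l:sum} give
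\[
\sum_{Q\text{ tilted candidate}}\ell(Q)^d\le C\sup_N\|\nabla_uA_N\|_2^2\le K\sum_{P\in\Tree(R)}b(P)^2\ell(P)^d .
\]
The cubes stopped by a tilted candidate $Q$ lie in $B_Q$, and $\mu(B_Q)\le2^dM\lambda\ell(Q)^d$. Thus $\mu(\Err(R))\le K\lambda\sum_Pb(P)^2\ell(P)^d$, and \eqref{e:b} finishes the proof.
\end{proof}

\section{From a finite square function to rectifiability}\label{s:suff}

\begin{proof}[Proof of Theorem~\ref{t:ML}]
All the constants of Section~\ref{s:tree} are now fixed in terms of $n$. Write $I$ for the integral in \eqref{e:ML}. By Lemma~\ref{l:cover}(b),
\[
\mu(B\setminus F)\le(1+\eta^{-1})\,\mu(2B\setminus E)\lesssim I .
\]
Let $\cR_{m+1}$ be the union of the families $\Next(R)$ over the live cubes $R\in\cR_m$. Call the members of these families, and of $\cR_0$, \emph{roots}. By Proposition~\ref{p:one}(4),
\begin{equation}\label{e:Phi}
\sum_m\sum_{R\in\cR_m}\Phi(R)\le2\sum_{R\in\cR_0}\Phi(R)\lesssim\big(r_0^d\mu(2B)\big)^{1/2}.
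\end{equation}
Every cube satisfies
\begin{equation}\label{e:mass}
\mu(R)\le\mu(20B_R)=\lambda(R)^{1/2}\Phi(R).
\end{equation}
A root that meets $F$ and is not live has $\lambda(R)\le\tau_1\lesssim\tau$. By \eqref{e:Phi} and \eqref{e:mass}, such roots have total mass at most $C(\tau r_0^d\mu(2B))^{1/2}$.

By Proposition~\ref{p:one}(1), no cube belongs to the trees of two different live roots. The balls $B_P$ of a given size have bounded overlap. So Proposition~\ref{p:one}(5) and \eqref{e:esum} give
\[
\sum_{R\text{ live root}}\mu(\Err(R))\lesssim\int_EJ_\tau(x,r_0)\,d\mu\le I .
\]

Every remaining point of $F$ either belongs to $G_1:=\bigcup_RG(R)$, the union over live roots, or lies in a live root $R_m(x)\in\cR_m$ for every $m$. By \eqref{e:Phi} and \eqref{e:mass},
\[
\sum_{R\text{ live root}}\mu(R)\,\lambda(R)^{-1/2}<\infty .
\]
Hence $\lambda(R_m(x))\to\infty$ at almost every point of the second kind. Let $G_2$ be the set of points of the second kind where this holds. Then \eqref{e:ML} is proved.

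It remains to check the densities. For $x\in Q$ and $2001\ell(Q)\le s\le4002\ell(Q)$, we have
\[
\Theta(x,s)\ge4002^{-d}\lambda(Q).
\]
By Proposition~\ref{p:one}(2), every cube $Q$ that meets $G$ and has $\ell(Q)\le\ell_*$ satisfies $\lambda(Q)>\min\{\kappa_0,\rho^d\}\tau_1=4002^d\tau$. This gives $\Theta(x,s)>\tau$ for $x\in G$ and $s\le r_0$.

The same property shows that $\lambda(Q)\to\infty$ as $Q$ shrinks to a point of $G_2$, so $\Theta_*=\infty$ on $G_2$. It also shows that $\Theta^*<\infty$ on $G_1$. By Lemma~\ref{l:cover}(a) and Proposition~\ref{p:one}(3), $\mu|_{G_1}$ is rectifiable.
\end{proof}

\begin{proof}[Proof that the sets \textup{(ii)} and \textup{(iii)} lie in $Z$ up to null sets]
Let $\Lambda=10^{n+3}$ and $C_1=4\Lambda C_0^2$. For a rational $\tau_0\ge0$, let $X$ be the set where $\Theta_*<\infty$ and $J_{\tau_0}(x,1)<\infty$, and where also $\Theta^*>C_1\tau_0$ if $\tau_0>0$. Since $J_\tau$ is nonincreasing in $\tau$, these sets cover (ii) and (iii).

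Suppose that $\mu(X\setminus Z)>0$. By Egorov's theorem there is a compact set $H\subset X\setminus Z$ of positive measure on which $J_{\tau_0}(\cdot,r)\to0$ uniformly as $r\to0$. By Lemma~\ref{l:cover}(b) and (c), there are $x\in H$ and balls $B=B(x,r)$, with $r\to0$, such that
\[
\mu(10B)\le\Lambda\mu(B),\qquad\Theta(x,r)>C_1\tau_0,\qquad\mu(2B\setminus H)=o(\mu(B)).
\]
Apply Theorem~\ref{t:ML} with $\tau=\Theta(x,r)/C_1>\tau_0$. The set $H$ misses $G_2$ and meets $G_1$ in a null set. Since $\tau r^d=\mu(B)/C_1$,
\begin{align*}
\mu(B\cap H)&\le C_0(\Lambda/C_1)^{1/2}\mu(B)+C_0\,\mu(2B\setminus H)+C_0\,\mu(2B)\sup_HJ_{\tau_0}(\cdot,r)\\
&=\big(\tfrac12+o(1)\big)\mu(B).
\end{align*}
This contradicts $\mu(B\cap H)=(1-o(1))\mu(B)$.
\end{proof}

\section{From rectifiability to a finite square function}\label{s:nec}

The next statement is known \cite{T,BGHH,K}. We include a short proof to keep the article self-contained.

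\begin{prop}[Necessity]\label{p:nec}
For $\mu$-a.e.\ $x\in Z$ we have $0<\Theta_*(x)\le\Theta^*(x)<\infty$ and $\int_0^1\beta(x,r)^2\frac{dr}r<\infty$.
\end{prop}

\begin{proof}
The claims are local, so we may assume that $\mu$ is finite. Let $\Gamma=g(D)$ be an admissible graph, where $g$ is Lipschitz and $\pi\circ g=\mathrm{id}$. In the vertical case $D=\B$. In the horizontal case we extend $A$ to a Lipschitz map on $\B$. Constants in this proof may depend on $\Gamma$.

The map $g$ sends Lebesgue null sets to $\cH^d$-null sets. So $\pi_\#(\mu|_{Z\cap\Gamma})$ has a density $f$, and $\Theta_*(g(z))\gtrsim f(z)$ at its Lebesgue points. This gives $\Theta_*>0$ a.e.\ on $Z\cap\Gamma$. It suffices to prove the other two claims at $x=g(z)$ for Lebesgue a.e.\ $z\in D$.

Let $\nu=\pi_\#\mu$. By the maximal inequality, the compact sets
\[
S=\{z\in D:\|z\|\le N,\ \nu(B(z,s))\le Ns^d\text{ for all }s>0\},\qquad N\in\mathbb N,
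\]
cover almost all of $D$. Fix $N$ with $S\neq\varnothing$. Clearly $\Theta^*\le N$ on $g(S)$. Put $h=\dist(\cdot,S)$.

In the horizontal case, $|T(z)-T(z')|\lesssim|z-z'|^2$ on $S$. Replace $T$ by the Whitney extension of $T|_S$. It is $C^1$ and satisfies $|\nabla T|\lesssim h$. In the vertical case, omit all terms involving $T$ below.

For $\zeta\notin S$, let $\Delta_\zeta=B(\zeta,h(\zeta)/2)$. The measure
\[
\nu|_S+\int_{\B\setminus S}\frac{\one_{\Delta_\zeta}}{|\Delta_\zeta|}\,d\nu(\zeta)
\]
has density at most $CN$. For the first term this follows from the definition of $S$. For the second, if $\xi\in\Delta_\zeta$, then $h(\zeta)$ is comparable to $h(\xi)$, and $\zeta$ lies within $2h(\xi)$ of the point of $S$ nearest to $\xi$.

Fix $z\in S$ and $r\le1$. Let $a$ be the minimizer in $\gamma_A(z,2r)$. By equivalence of norms on affine maps, $|\nabla a|\lesssim1$. Let $t_0$ be the mean of $T$ on $B(z,2r)$, and put $\phi=|A-a|^2+|T-t_0|$. For $\xi\in\Delta_\zeta$ we have $\phi(\zeta)\lesssim\phi(\xi)+h(\zeta)^2$. Also $h\le r$ on $B(z,r)$. The density bound above and Poincar\'e's inequality give
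\begin{equation}\label{e:phi}
\int_{B(z,r)}\phi\,d\nu\lesssim Nr^{d+2}\gamma_A(z,2r)^2+Nr\int_{B(z,2r)}h\,d\xi+\int_{B(z,r)}h^2\,d\nu .
\end{equation}
The middle term occurs only in the horizontal case.

For $y=(u,w,t)$, let $\delta(y)=|w-A(\pi y)|+|t-T(\pi y)|^{1/2}+h(\pi y)$. On $B(g(z),r)$ we have $\delta\le Lr$, with $L=L(\Gamma)$. Let $V$ be the plane $\{w=a(u)\}$, taken at time $t_0$ in the horizontal case. Then $\dist(y,V)^2\lesssim\delta(y)^2+\phi(\pi y)$.

For any finite measure $m$, Tonelli's theorem gives the following, with $\psi=\delta$ or $\psi=h\circ\pi$:
\[
\int_\B\int_0^\infty r^{-d-2}\int_{\{\|\pi y-z\|\le r,\ \psi(y)\le Lr\}}\psi(y)^2\,dm(y)\,\frac{dr}r\,dz\lesssim L^2\|m\| .
\]
We apply it with $m=\mu$ to the term $\delta^2$ and to the last term of \eqref{e:phi}. The first term of \eqref{e:phi} is controlled by \eqref{e:carleson}. For the middle term,
\[
\int_S\int_0^1r^{-d-1}\int_{B(z,2r)}h\,d\xi\,\frac{dr}r\,dz\lesssim\int_{\{0<h\le2\}}h(\xi)\int_{h(\xi)/2}^\infty\frac{dr}{r^2}\,d\xi<\infty .
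\]
Thus $\int_S\int_0^1\beta(g(z),r)^2\frac{dr}r\,dz<\infty$, which proves the proposition.
\end{proof}

\begin{proof}[End of the proofs of Theorem~\ref{t:main} and Corollary~\ref{c:main}]
For a.e.\ $x\in Z$, the numbers $\Theta(x,r)$, $0<r\le1$, stay in a compact subset of $(0,\infty)$. So Proposition~\ref{p:nec} gives $J(x)<\infty$, and $J^W(x)<\infty$ for every $W$. This completes Theorem~\ref{t:main}. The corollary follows from it, Proposition~\ref{p:nec} and Lemma~\ref{l:cover}(a).
\end{proof}

\begin{proof}[Proof of the positive statements in Theorem~\ref{t:weights}]
Necessity was just shown. Suppose that $J^W(x)<\infty$. In the first two rows, for each $\tau>0$, the weight is bounded below on the values $\Theta(x,r)>\tau$, $r\le1$. So $x$ lies in the set (iii). In the last two rows the weight is bounded below on all the values $\Theta(x,r)$, $r\le1$. So $x$ lies in the set (ii).
\end{proof}

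\section{Sharpness}\label{s:ex}

Let $k=d-2$. Our examples are products $\mu=\mathcal L^k\times\nu$ on a copy of $\R^k\times\R\times\R$ in space-time, where $\nu$ is a measure in the variables $(w,t)\in\R\times\R$. For $x=(u_0,w_0,t_0)$ let
\[
d\nu_{x,r}=\big(1-|w-w_0|^2/r^2\big)^{k/2}\,\one_{\{|w-w_0|\le r,\ |t-t_0|\le r^2\}}\,d\nu .
\]
Integrating in $u$ and using the vertical planes $\{w=s\}$, we get
\begin{equation}\label{e:prod}
\Theta(x,r)=c_k\frac{\|\nu_{x,r}\|}{r^2},\qquad
\hb(x,r)^2\le\inf_{s\in\R}\frac1{\|\nu_{x,r}\|}\int\Big(\frac{w-s}r\Big)^2d\nu_{x,r}.
\end{equation}
We also use $\hb\le1$.

\subsection{Weights that vanish at zero or at infinity}

We will choose powers of two $N_j\ge8$ and $r_j\le1$. Put
\[
h_{j,i}=2^{-j}r_jN_j^{-i}\quad(1\le i\le N_j),\qquad P_j=N_1\cdots N_j,\qquad P_0=1,
\]
and require $r_{j+1}\le h_{j,N_j}/N_j$. Let $\sigma$ be the law of $\sum_{j\ge1}h_{j,i_j}$, where the digits $i_j$ are independent and uniform in $\{1,\dots,N_j\}$. We take $\nu=\sigma\times\chi$ for a measure $\chi$ in time. The factor $\chi$ cancels in the bound for $\hb$ in \eqref{e:prod}. Write $\sigma_{w_0,r}$ for the other factor of $\nu_{x,r}$.

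Fix $j$ and $r\in(r_{j+1},r_j]$, and write $N=N_j$ and $h_i=h_{j,i}$. Let $w_0\in\supp\sigma$ have $j$-th digit $i$. The points of $\supp\sigma$ within $r$ of $w_0$ share its first $j-1$ digits. Let $s$ be the sum of the corresponding terms. The points with those digits form $N$ clusters, contained in the intervals $s+h_m+[0,2^{-j}r_{j+1}]$. Each has mass $1/P_j$ and length at most $\min\{r/2,h_N/N\}$. In particular,
\begin{equation}\label{e:sig}
1/P_j\lesssim\|\sigma_{w_0,r}\|\le1/P_{j-1}.
\end{equation}
There are three ranges of $r$.
\begin{itemize}
\item[(a)] $r<(1-2/N)h_i$. Only the cluster of $w_0$ is seen, so $\hb^2\le4^{-j}(r_{j+1}/r)^2$.
\item[(b)] $(1-2/N)h_i\le r\le2h_i$. If moreover $r\ge(1+2^{-j})h_i$, the clusters with $m\ge i$ give $\|\sigma_{w_0,r}\|\gtrsim2^{-jk/2}(N-i+1)/P_j$.
\item[(c)] $r>2h_i$. Let $n(r)=\#\{m:2h_m<r\}$. These clusters lie within $r/2$ of $w_0$, and every cluster that is seen has $h_m\le2r$. Hence
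\[
\|\sigma_{w_0,r}\|\gtrsim\frac{n(r)}{P_j},\qquad
\hb^2\lesssim\frac1{n(r)}\sum_{m:\,h_m\le2r}\Big(\frac{h_m}r\Big)^2 .
\]
\end{itemize}
For fixed $r$, range (c) has $\sigma$-probability $n(r)/N$. Therefore
\begin{equation}\label{e:c}
\mathbb E\big[\hb^2\,\one_{\mathrm{(c)}}\big]\lesssim\frac1N\sum_{m=1}^N\Big(\frac{h_m}r\Big)^2\one_{\{r\ge h_m/2\}},
\end{equation}
where $\mathbb E$ is the mean over $w_0$. Note also that $n(r)\ge N-m$ when $r\ge h_m/2$. Adding the three ranges, we find that $\mathbb E\int_{r_{j+1}}^{r_j}\hb^2\frac{dr}r\lesssim1$, uniformly in $N_j$.

\begin{proof}[Proof of the negative statements in Theorem~\ref{t:weights}]
\emph{Suppose that $W(0)=0$.} Let $\chi$ be Lebesgue measure. By \eqref{e:sig}, $\Theta(x,r)\le C/P_{j-1}$ for $r\le r_j$. Choose $N_j$ so large that $W\le2^{-j}$ on $(0,C/P_j]$. Then $\mathbb E\int_0^{r_1}\hb^2W(\Theta)\frac{dr}r<\infty$. So $J^W<\infty$ a.e., while $\Theta^*=0$. By Proposition~\ref{p:nec}, $\mu$ is not rectifiable. This settles the condition $W(0)>0$ in the last two rows.

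\emph{Suppose that $W(\infty)=0$.} Require also that $N_1r_1^2\le1$ and $N_{j+1}r_{j+1}^2\le h_{j,N_j}^2/4$. Let $F_0=[0,1]$. To obtain $F_j$, cut each component of $F_{j-1}$ into intervals of length $N_jr_j^2$, and keep the initial closed subinterval of length $r_j^2$ of each. Let $\chi$ be the probability measure on $\bigcap_jF_j$ that gives mass $P_jr_j^2$ to each component of $F_j$.

Counting components of $F_{j+1}$, we find for $t_0\in\supp\chi$ that
\[
\chi([t_0-r^2,t_0+r^2])\ge P_jr^2/4\qquad(r_{j+1}<r\le r_j).
\]
The reverse inequality holds, up to a constant, at $r=N_{j+1}^{1/2}r_{j+1}$. That radius lies in range (a), so $\Theta\lesssim1$ there. By \eqref{e:sig}, $\Theta\gtrsim1$ for all $r\le r_1$. By (c), $\Theta(x,r_j)\gtrsim N_j$. Thus, if $N_j\to\infty$,
\[
0<\Theta_*<\infty=\Theta^*\quad\text{on }\supp\mu .
\]

Let $W^*(v)=\sup\{W(\theta):\theta\ge c\max\{1,v\}\}$, with $c$ a small dimensional constant. This function is bounded and tends to $0$ at infinity. Ranges (a) and (b), together with \eqref{e:c}, give
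\[
\mathbb E\int_{r_{j+1}}^{r_j}\hb^2\,W(\Theta)\frac{dr}r\lesssim W^*(1)\Big(2^{-j}+\frac1N\Big)+\frac1N\sum_{m=1}^NW^*\big(2^{-jk/2}(N-m)\big),
\]
uniformly in $u_0$ and $t_0$. The last average tends to $0$ as $N\to\infty$. So we can choose $N_j\ge2^j$ to make the right side $O(2^{-j})$, and then choose the $r_j$ successively. Then $J^W<\infty$ a.e., but $\mu$ is not rectifiable, by Proposition~\ref{p:nec}. This settles the condition $W(\infty)>0$ in the second and fourth rows.
\end{proof}

\subsection{A singular measure that misses every graph}

The idea is to place a bifurcation at the light end of a chain of increasingly heavy atoms, where the square function barely detects it.

\begin{proof}[Proof of Proposition~\ref{p:null}]
For $q\ge1$, let $\Lambda=2^q$, $T_0=0$, and $T_i=\frac13(\frac32)^i$ for $1\le i\le q$. In the $(w,t)$ plane, give weight $\Lambda^i$ to the point $y_i=(0,T_i)$ for $0\le i\le q$, and weight $1$ to $y_*=(1,0)$. Let $Z_q$ be the total weight, and let $\nu_q$ be the normalized measure. Its atoms are at mutual distance at least $1/2$.

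Let $(q_m)$ be the nondecreasing sequence in which each $q$ occurs $Z_q$ times. Let $\nu$ be the law of
\[
\sum_{m\ge1}(s_m\xi_m,\,s_m^2\zeta_m),
\]
where the pairs $(\xi_m,\zeta_m)$ are independent with laws $\nu_{q_m}$. Starting with $r_1=1$, choose $s_m$ so small that the $m$-th term always has norm at most $2^{-m-1}r_m$. Then put $r_{m+1}=2^{-q_m}s_m/100$.

Let $r_{m+1}<r\le r_m$ and $q=q_m$. A ball of radius $r$ centered on the support sees only points with the same first $m-1$ terms. Translate and rescale so that $s_m=1$. These points then form clusters of radius $\delta\le1/(100\Lambda)$ about the atoms of $\nu_q$. The spread of the clusters adds $O((\delta/r)^2)$ to $\hb^2$, and hence $O(4^{-m})$ to its integral over this range of radii. We estimate the rest of the integral using the plane $\{w=0\}$, except when only the cluster of $y_*$ is seen.

Suppose that the center is in the cluster of $y_i$. The ball reaches the cluster of $y_*$ only if $r^2\ge0.9\max\{1,T_i\}$. If $i<q$, it then contains the cluster of $y_{i+1}$, because $T_{i+1}-T_i=\frac12\max\{1,T_i\}$ for $i=0$ and $T_{i+1}-T_i=\frac12T_i$ for $i\ge1$. By \eqref{e:prod}, the integral is $O(\Lambda^{-i-1}(2/3)^i)$ for $i<q$, and $O(\Lambda^{-q}(2/3)^q)$ for $i=q$.

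Suppose that the center is in the cluster of $y_*$. No other cluster is seen for $r<1-2\delta$. For $r\ge1+2\delta+\Lambda^{-1/d}$, the cluster of $y_1$ has $\nu_{x,r}$-mass at least $c\Lambda^{1-k/(2d)}\ge c\Lambda^{1/2}$ times that of the cluster of $y_*$. Using $\hb\le1$ in between, the integral is $O(\Lambda^{-1/d})$.

Multiplying by the probabilities $\Lambda^i/Z_q$ and $1/Z_q$, we obtain
\[
\mathbb E\int_{r_{m+1}}^{r_m}\hb^2\frac{dr}r\lesssim4^{-m}+\frac{\Lambda^{-1}+(2/3)^q+\Lambda^{-1/d}}{Z_q}\lesssim4^{-m}+\frac{2^{-q/d}}{Z_q}.
\]
This is summable in $m$, so $J<\infty$ $\mu$-a.e.

The time coordinate determines all the $\zeta_m$, and the coordinate $w$ determines all the $\xi_m$. The events $\{\zeta_m=0\}$ are independent, with probabilities $2/Z_{q_m}$. These have divergent sum, so almost surely infinitely many of the events occur. Given the time, the corresponding $\xi_m$ are independent fair bits. Hence almost every conditional law $\nu^t$ of $w$ has no atoms.

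It follows that $\mathcal L^k\times\nu^t$ has zero upper $k$-density everywhere. It therefore vanishes on sets of $\sigma$-finite $\cH^k$ measure. Integrating in $t$ finishes the proof.
\end{proof}

\end{document}
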